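# Graph products beyond linear look-ahead

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salo proved that graph products of groups with linear look-ahead embed in the topological full group $[\![X]\!]$ of the full shift, and hence in the Brin–Thompson group $2V$. We extend his theorem to strictly larger classes. In particular, countable graph products of subgroups of Thompson's group $T$ embed in $2V$, and those of subgroups of $V$ embed in $3V$. Inside $[\![X]\!]$ we remove the look-ahead hypothesis for all finitely generated metabelian subgroups and all locally finite subgroups. We show that it cannot be removed in general: the class of subgroups of $[\![X]\!]$ is not closed under free products.

## 1. Introduction

Let $\Sigma$ be a finite alphabet with at least two letters, and let $\sigma$ be the shift on $\Sigma^{\mathbb Z}$. The group $[\![\Sigma^{\mathbb Z}]\!]$ consists of the homeomorphisms $g(x)=\sigma^{c_g(x)}x$ with $c_g:\Sigma^{\mathbb Z}\to\mathbb Z$ continuous. Since aperiodic points are dense, $g$ determines its cocycle $c_g$. The group $[\![\Sigma^{\mathbb Z^2}]\!]$ is defined in the same way.

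Put $X=\{0,1\}^{\mathbb Z}$ and $\mathfrak C=\{0,1\}^{\mathbb N}$. The group $nV$ consists of the homeomorphisms of $\mathfrak C^n$ that locally replace a prefix in each coordinate. Thompson's groups are $F<T<V=1V$.

A subgroup $G\le[\![\Sigma^{\mathbb Z}]\!]$ has *linear look-ahead* if there is an integer $L$ such that, for each $g\in G\setminus\{1\}$, some point $x$ has a period $p$ with $1\le p\le L|c_g(x)|$. This is the periodic version of the notion in [1], where the variants are shown to define the same class $\mathcal G$ of abstract groups.

The *graph product* of groups $G_i$, indexed by the vertices of a simple graph, is their free product modulo $[G_i,G_j]=1$ for adjacent $i,j$.

An action of a finitely generated group has *linear growth* if, for some $K$, every ball of radius $r\ge1$ in its Schreier graph has at most $Kr$ points. Finitely generated subgroups of $[\![X]\!]$ act on $X$ with linear growth. Subgroups of $[\![X]\!]$ are also countable and, by density of periodic points, residually finite.

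### Previous results

Salo [1, Theorem 3] proved that countable graph products of groups in $\mathcal G$ lie in $\mathcal G$ and embed in $[\![X]\!]\le 2V$. Thus $2V$ contains all right-angled Artin groups, which improved on [4, 5]. By [6], $\mathbb Z^2*\mathbb Z$ does not embed in $V$. Salo left open whether $[\![X]\!]\in\mathcal G$, which would make his hypothesis unnecessary.

Le Boudec and Matte Bon [2] found obstructions to linear growth for solvable groups, and proved Salo's conjecture that $(\mathbb Z/2)\wr\mathbb Z^2$ does not embed in $[\![X]\!]$.

Le Boudec, Matte Bon and Salo [3] studied the weaker property of having a faithful action of linear growth. They proved it for finite graph products of certain groups, including $(\mathbb Z/p)\wr\mathbb Z$. They also showed that free products can raise the minimal growth from linear to quadratic, and no further. Their counterexamples are Houghton groups and infinite simple groups. These are not residually finite, so they do not embed in $[\![X]\!]$.

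### New results

**Theorem A.** There are classes of groups $\mathcal G\subsetneq\mathcal M_2\subseteq\mathcal M_3$ with the following properties.

1. Each is closed under subgroups, finite-index overgroups and countable graph products. Their members embed in $[\![X]\!]$, $2V$ and $3V$ respectively.
2. If $H\in\mathcal M_n$, then the restricted wreath product $H\wr F_2$ with the free group $F_2$ lies in $\mathcal M_n$.
3. $T\in\mathcal M_2$ and $V\in\mathcal M_3$.

The assertion about $\mathcal G$ is Salo's, and the rest extends it. For example, $F*\mathbb Z$, $T*T$ and $(\mathbb Z\wr\mathbb Z)*\mathbb Z$ embed in $2V$, and $V*V$ embeds in $3V$. None of these groups embeds in $V$, by [6].

**Theorem B.** The class $\mathcal G$ contains:

1. $C(\Sigma^{\mathbb Z},A)\rtimes\mathbb Z$ for every finite group $A$, where $\mathbb Z$ acts on continuous functions by the shift;
2. every countable, locally finite, residually finite group;
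3. every finitely generated virtually metabelian group with a faithful action of linear growth.

Hence a countable graph product of subgroups of $[\![X]\!]$ embeds in $[\![X]\!]$ whenever each vertex group has linear look-ahead, or is locally finite, or is finitely generated and virtually metabelian.

Theorem B contradicts Conjecture 1 in the arXiv version of [1], which states that $(\mathbb Z/2)\wr\mathbb Z\notin\mathcal G$. The abstract of a December 2021 revision of [1] no longer mentions that conjecture, so I claim no priority for this particular group.

**Theorem C.**

1. There is a two-generated group $N\le[\![X]\!]$ such that $N*H$ does not embed in $[\![X]\!]$ for any nontrivial group $H$. In particular, $[\![X]\!]\notin\mathcal G$.
2. Every countable graph product of arbitrary subgroups of $[\![X]\!]$ embeds in $[\![\{0,1,2\}^{\mathbb Z^2}]\!]$.

Conveyor belts, and the idea of gluing actions end to end, come from [1]. The last step in the proof of Theorem C(1) adapts the sparse-support argument of [3].

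## 2. The graph product theorem

### Machine actions

Fix $n\ge2$, a finite alphabet $\Sigma$ and a finite state set $Q$. A *configuration* is a pair $(uqw,z)$ with $u,w\in\Sigma^*$, $q\in Q$ and $z\in\mathfrak C^{n-2}$. The word $uw$ is the *tape*, and $q$ marks the *head*. We regard $u$ read backwards, $w$, and the coordinates of $z$ as $n$ stacks. The empty word is $\varepsilon$.

A map on configurations is *local* if, for some $r$, it operates as follows. It pops $r$ symbols from each stack, or the whole stack if that is shorter. It then changes the state and pushes a word on each stack, depending only on the old state and the popped words.

An *$n$-stack action* is a group action by local maps. It is *read-only* if $n=2$ and the tape never changes. Any such action extends to a larger alphabet, by treating the nearest new letter on each side of the head as the end of the tape.

An element $g$ *crosses* if there are nonempty words $u,w$ and states $q,q'$ such that
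$$g(qw,z)\in\{uq'\}\times\mathfrak C^{n-2}\qquad\text{for all }z.$$
Let $\mathcal M_n$ be the class of groups with an $n$-stack action in which every nontrivial element crosses. Let $\mathcal R$ be the corresponding class for read-only actions. Clearly $\mathcal R\subseteq\mathcal M_2\subseteq\mathcal M_3$.

**Lemma 1.** Let $\mathcal K$ be $\mathcal R$ or $\mathcal M_n$. If $G$ has finitely many actions of the relevant kind, and each $g\ne1$ crosses in one of them, then $G\in\mathcal K$. The class $\mathcal K$ contains the finite groups and is closed under subgroups, finite direct products and finite-index overgroups.

*Proof.* For the first claim, use a common alphabet and the disjoint union of the state sets. This also handles direct products, and subgroups are immediate.

For a finite group $G$, use the state set $G$ and a tape of length one. Represent $h\in G$ by the state $h$, with the head before the letter if $h=1$ and after it otherwise. Act by left multiplication, and fix all other configurations.

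Finally, let $H\in\mathcal K$ have finite index in $G$. We may assume that $H$ is normal. The induced action has state set $G/H\times Q$, and every nontrivial element of $H$ crosses in it. Elements outside $H$ cross in an action of $G/H$. ∎

**Theorem 2.** The classes $\mathcal R$ and $\mathcal M_n$ are closed under countable graph products. Groups in $\mathcal M_n$ embed in $nV$. Groups in $\mathcal R$ embed in $[\![X]\!]$ with linear look-ahead.

*Proof.* Number the vertices by natural numbers, and put
$$J(i)=\{i\}\cup\{j<i: j\text{ is adjacent to }i\}.$$
Choose an action of each $G_i$ in which all nontrivial elements cross, with alphabet $\Sigma_i$ and state set $Q_i$, all these sets being disjoint. The *symbols of type $i$* are these letters and states, together with brackets $[_q$ and $]_q$ for $q\in Q_i$.

Give the symbols $a$ distinct binary codewords $\hat a=110^m10$, with $m\ge2|Q_i|$ for symbols of type $i$. Distinct occurrences of codewords never overlap, because a codeword ends in $0$ and contains $11$ only at its start.

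We build an action with alphabet $\{0,1\}$ and a single state, written $|$. All vertex groups share the stacks $z$, which we omit from the notation.

*The vertex actions.* Let $E_i$ consist of the triples $(x,uqw,y)$, where $uqw$ is a configuration for $G_i$ and $x,y$ are binary words. We require that $x$ does not end, and $y$ does not begin, with the codeword of a letter in $\Sigma_i$. In the read-only case we also require $uw\neq\varepsilon$. The group $G_i$ acts on the middle entry. Encode such a triple as follows.

* **(a)** Suppose that $u=\varepsilon\ne w$, that $x=x'\widehat{[_q}$, and that $x'$ does not end with a coded closing bracket of type in $J(i)$. The code is $x'\,|\,\widehat{[_q}\,\hat w\,y$.
* **(b)** Suppose that $w=\varepsilon\ne u$, that $y=\widehat{]_q}\,y'$, and that $y'$ does not begin with a coded opening bracket of type in $J(i)$. The code is $x\,\hat u\,\widehat{]_q}\,|\,y'$.
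* **(c)** Otherwise, use the tape $x\hat u\hat q\hat wy$, with the head after the first bit of $\hat q$.

In the read-only case we change (c). Number the states $1,\dots,|Q_i|$ and use the tape $x\hat u\hat wy$. If $w\ne\varepsilon$, put the head after bit $q$ of the first codeword of $\hat w$. Otherwise put it after bit $|Q_i|+q$ of the last codeword of $\hat u$.

This encoding is injective. Indeed, the head is strictly inside a codeword exactly in case (c). Codes of forms (a) and (b) differ because $i\in J(i)$. Once the case is known, parsing outwards from the head recovers the triple.

Let $S_i$ be the set of codes. Transport the action of $G_i$ to $S_i$, and let $G_i$ fix all other configurations. Only the finitely many codewords with types in $J(i)$ enter the encoding. So, for each $r$, a bounded window around the head decides membership in $S_i$ and reveals $q$ and up to $r$ letters on each side of it. Re-encoding after a local move also uses only a bounded window. The action is therefore local, and it is read-only in the read-only case.

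*Commutation.* Let $j<i$ be adjacent. Since codewords do not overlap, a configuration in $S_i\cap S_j$ would have form (a) for one vertex and form (b) for the other. This violates the condition for $i$, because $j\in J(i)$. Hence $S_i\cap S_j=\emptyset$, and we obtain an action of the graph product.

*Crossing.* Write $g\neq1$ as $g_m\cdots g_1$, with $g_s\in G_{i_s}$ and $m$ minimal. Put $s_1=1$. As long as possible, let $s_{l+1}$ be the least $s>s_l$ such that $i_s$ is not adjacent to $i_{s_l}$. This gives $s_1<\dots<s_\ell$. We have $i_{s_{l+1}}\ne i_{s_l}$, since otherwise those two factors could be merged.

Choose words and states such that $g_{s_l}$ takes $q_lw_l$ to $u_lq_l'$, and put
$$W=\prod_{l=1}^{\ell}\widehat{[_{q_l}}\;\hat w_l\;\widehat{]_{q_l'}}.$$
Start from $|W$. Inductively, when $g_{s_l}$ is applied, the head is just before the $l$th piece, and only earlier pieces have been rewritten. This configuration has form (a) for $i_{s_l}$. The factor $g_{s_l}$ replaces $\hat w_l$ by $\hat u_l$ and leaves the head just after the piece, in form (b).

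The subsequent factors before $g_{s_{l+1}}$, or all remaining factors if $l=\ell$, have types adjacent to $i_{s_l}$. They therefore fix this configuration. Thus $g$ takes $|W$ to some $W'|$, for every $z$.

*Embedding.* The local rules also apply to infinite binary stacks, where they are prefix replacements. Relations persist, since they can be checked on long finite truncations. This gives a homomorphism to $nV$, and to $[\![X]\!]$ in the read-only case.

No codeword ends in $00$ or begins with $0$. So the computation above also takes $x00|W0y$ to $x00W'|0y$, for all $x,y$. Hence the homomorphism is injective. In the read-only case, $c_g=|W|$ at the point $(W00)^{\mathbb Z}$ of period $|W|+2$, which gives linear look-ahead. The embedding claims follow by taking a graph with one vertex. ∎

### Cells and belts

A *cell action* gives each letter finitely many cells, and lets a group permute the cells of every nonempty word by local rules. That is, for each $g$, the image of a cell is a bounded distance away and is determined by the letters and word ends within a bounded distance.

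A cell action gives a read-only action. Record a cell in the state, and put the head just before its letter, or just after it if that letter is last. Fix all unused configurations. Then $g$ crosses if, on some word of length at least two, it takes a cell of the first letter to a cell of the last.

Every group with a *faithful* cell action embeds in $[\![X]\!]$. Indeed, apply the read-only encoding above with one vertex, taking $x,y$ to be long blocks of zeros. A moved cell then gives a nonzero cocycle value.

**Lemma 3** (essentially in [1]). $\mathcal R=\mathcal G$. Moreover, every subgroup of $[\![\Sigma^{\mathbb Z}]\!]$ has a faithful cell action.

*Proof.* Let $G\le[\![\Sigma^{\mathbb Z}]\!]$ and fix $L\geq1$. Let a letter consist of an upper and a lower row, each with between $1$ and $L+1$ cells labelled by $\Sigma$.

The cells of a word form a cycle, its *belt*: read the upper cells from left to right, then the lower cells from right to left. Identify the belt with $\mathbb Z/P$, and let $x$ be the periodic sequence of its labels. The formula
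$$g\cdot j=j+c_g(\sigma^jx)$$
defines a cell action, independent of the choice of origin. It is faithful because periodic points are dense and $P$ can be any large even period.

Now suppose that $G$ has linear look-ahead with constant $L$. Given $g\ne1$, choose $x$ with a period $p\le Ld$, where $d=|c_g(x)|$. Choose a multiple $P$ of $p$ with
$$2(d+1)\le P\le(L+2)(d+1).$$
Use $d+1$ letters. If $c_g(x)>0$, put $x_0,\dots,x_d$ in the upper rows, one per letter. If $c_g(x)<0$, put $x_0,x_{-1},\dots,x_{-d}$ in the lower rows. The remaining $P-d-1$ labels fit in the opposite rows, and $g$ crosses.

So $\mathcal G\subseteq\mathcal R$. Theorem 2 gives the converse. ∎

This proves Theorem A(1).

## 3. Thompson's groups and wreath products

Let $V_0$ be the stabilizer of $0^\infty$ in $V$. It contains a copy of $V$, supported on $1\mathfrak C$. It acts on $D=\{0,1\}^*$ through the identification $d\leftrightarrow d10^\infty$. For each $g\in V_0$ and all sufficiently long $d$, we have $g(dz)=(g\cdot d)z$ for all $z\in\mathfrak C$. In particular this action is local when $d$ is viewed as a stack.

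The next lemma stores such an extra stack on the tape, on a side of the head that depends on the configuration.

**Lemma 4.** Let $\Omega$ be an $n$-stack configuration space, let $Q_0\subseteq Q$, and let $\phi:G\to V_0$ be a homomorphism. Suppose that $G$ acts on $D\times\Omega$, and that for each $g$:

* $g$ is local, with $d\in D$ regarded as an extra stack;
* for all but finitely many $d$, we have $g(d,\omega)=(\phi(g)\cdot d,\omega)$ for every $\omega$.

Then $G$ has an $n$-stack action in which every element $g$ satisfying the following condition crosses.

$(*)$ There are words $d,d',u,w$, possibly empty, and states $q\in Q_0$ and $q'\in Q$, with $u\ne\varepsilon$ or $q'\notin Q_0$, such that $g(d,qw,z)\in\{(d',uq')\}\times\mathfrak C^{n-2}$ for all $z$.

*Proof.* Add three new tape letters: a marker $\#$, and two letters for writing words of $D$. Extend the action by treating these as tape ends. Use two states $\overrightarrow q,\overleftarrow q$ for each $q\in Q$. Leaving $z$ unchanged, encode $(d,uqw)$ by
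$$\overrightarrow q\,d\,\#\,w\quad\text{if }u=\varepsilon\text{ and }q\in Q_0,
\qquad\qquad
u\,\#\,d^{\rm rev}\,\overleftarrow q\,w\quad\text{otherwise}.$$
This encoding is injective, so we can transport the action to its image.

In any other configuration, let $d$ be the maximal word of $D$ read from the head in the direction of the arrow. Let $g$ replace it by $\phi(g)\cdot d$. Whether a configuration is a code does not depend on this word $d$, so we obtain an action.

If $d$ is long, both rules perform the same prefix replacement. If $d$ is short, a bounded window decides which rule applies and suffices to carry it out. So the action is local.

Under $(*)$, the element $g$ takes $\overrightarrow q\,d\#w$ to $u\#(d')^{\rm rev}\overleftarrow{q'}$, so it crosses. ∎

**Proof of Theorem A(2).** Partition $1\mathfrak C$ into five cones $U_0,U_a,U_{a^{-1}},U_b,U_{b^{-1}}$. Choose $a,b\in V_0$, supported on $1\mathfrak C$, such that $s$ maps $1\mathfrak C\setminus U_{s^{-1}}$ onto $U_s$ for $s=a,b$. Every nontrivial reduced word in $a,b$ moves $U_0$ off itself. Hence $\langle a,b\rangle\cong F_2$ has a free orbit in $D$, which we identify with $F_2$.

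Let $\Omega$ witness $H\in\mathcal M_n$. For $\beta\in\bigoplus_{F_2}H$ and $f\in F_2$, set
$$(\beta f)(d,\omega)=\bigl(f\cdot d,\ \beta(f\cdot d)\,\omega\bigr),$$
where $\beta$ is trivial off the chosen orbit. Lemma 4 applies with $Q_0=Q$, and $(*)$ holds whenever $\beta\ne1$. The other nontrivial elements survive in the quotient $F_2=\mathbb Z*\mathbb Z$. This quotient lies in $\mathcal R$ because $\mathbb Z=\langle\sigma\rangle\in\mathcal G$. Apply Lemma 1. ∎

**Proof that $T\in\mathcal M_2$.** Realize $T\le V_0$ as the dyadic piecewise linear homeomorphisms of the circle $[\frac12,1]/(\frac12\sim1)$. Identify $d\in D$ with the binary number $0.d1$. For $d$ on this circle, put
$$\kappa(g,d)=\left(\log_2\frac{g'(d+)}{g'(d-)},\ \ \mathbf 1_{\{g\cdot d=1/2\}}-\mathbf 1_{\{d=1/2\}}\right)\in\mathbb Z^2,$$
and put $\kappa(g,d)=0$ elsewhere. Then $\kappa(gh,d)=\kappa(g,h\cdot d)+\kappa(h,d)$.

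For each $g$, the function $\kappa(g,\cdot)$ has finite support. It is nonzero if $g\ne1$, because $g$ either has a breakpoint or is a nontrivial rotation.

Let $\Omega$ witness $\mathbb Z^2\in\mathcal R$, and set $g(d,\omega)=(g\cdot d,\kappa(g,d)\omega)$. Lemma 4 with $Q_0=Q$ finishes the proof. ∎

Since $T$ is not residually finite, $\mathcal G\ne\mathcal M_2$.

**Proof that $V\in\mathcal M_3$.** It suffices to treat $V_0$. This group acts diagonally on the pairs $(x,y)$ of distinct points of $\mathfrak C$ with $x$ eventually zero. Such a pair has a unique expression
$$x=d\,e\,x',\qquad y=d\,\bar e\,z,\qquad e\in\{0,1\},\quad \bar e=1-e.$$
Either $x'=u^{\rm rev}10^\infty$ for a unique word $u$, and we put $f=1$, or $x'=0^\infty$, and we put $u=\varepsilon$ and $f=0$.

Use the states $(i,e,f)\in\{0,1\}^3$, and represent the pair by $(d,\ u\,(i,e,f)\,w,\ z)$. The bit $i$ and the word $w$ are arbitrary, and the action does not change them. On the unused configurations, those with $f=0$ and $u\ne\varepsilon$, act on $d$ alone.

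We check the hypotheses of Lemma 4. For long $d$, the element $g$ only replaces a prefix of $d$. For each of the finitely many remaining $d$, choose $r>|d|$ such that $g$ is a prefix replacement on all cones of depth $r$. The depth-$r$ cones containing $x$ and $y$ are distinct, and are determined by bounded parts of the stacks. Their images are disjoint cones, so $gx$ and $gy$ first differ within the new prefixes. Hence $g$ is local.

Let $Q_0=\{(0,0,1),(1,1,1)\}$ and $g\ne1$. Choose a longest word $d$ such that $g$ is not a single prefix replacement on $d\mathfrak C$. Such a word exists, since the empty word has this property and long words do not. By maximality there are words $d',s_0,s_1$ and bits $e_0\ne e_1$ with
$$g(d\,j\,z)=d'e_js_jz\qquad(j=0,1,\ z\in\mathfrak C).$$
By the choice of $d$, some $i$ satisfies $(e_i,s_i)\ne(i,\varepsilon)$. Then $g$ takes $(d,(i,i,1),z)$, with empty tape, to
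$$\bigl(d',\ s_i^{\rm rev}\,(i,e_i,1),\ s_{\bar i}\,z\bigr).$$
This is condition $(*)$. ∎

Theorem A is proved.

## 4. Proof of Theorem B

### 4.1. Groups of continuous functions

Write $G=C(\Sigma^{\mathbb Z},A)\rtimes\langle t\rangle$, with $t^{-1}ft=f\circ\sigma$. Any two $m$-periodic sequences $y,y'$ define an action on $\mathbb Z/m\times A$:
$$t(j,a)=(j+1,a),\qquad f(j,a)=\bigl(j,\ f(\sigma^jy)\,a\,f(\sigma^jy')^{-1}\bigr).$$
We use sequences that differ at most once per period, and lay out the sheet $a=1$ in the opposite direction to the other sheets.

Each letter has an upper and a lower *slot*. Each slot has a label in $\Sigma^2$ and cells indexed by $A$. Letters come in three kinds, $\mathsf L,\mathsf M,\mathsf R$. In a letter of kind $\mathsf M$, one slot is distinguished. Every undistinguished slot has a label of the form $(s,s)$.

Cut a word between consecutive letters unless their kinds are $\mathsf{LL}$, $\mathsf{LM}$, $\mathsf{MR}$ or $\mathsf{RR}$. Each resulting piece has at most one distinguished slot. Its slots form a belt $\mathbb Z/m$, whose origin we take to be the distinguished slot if there is one. The labels give $m$-periodic sequences $y,y'$ that agree off $m\mathbb Z$.

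Place $(j,a)$ in cell $a$ of slot $j$ if $a\ne1$. Place $(j,1)$ in cell $1$ of slot $-j$.

This is a cell action. The element $t$ moves each cell one step forwards or backwards along the belt. Suppose that $f$ depends only on the coordinates in $[-r,r]$.

* If a slot is not within belt distance $r$ of a distinguished slot, the two values of $f$ in the formula agree. Then $f$ fixes cell $1$ and conjugates the other indices by a locally determined element. This description does not involve the origin.
* Otherwise, the target cell and all relevant labels lie within distance $2r$ of the distinguished slot.

Now take $r$ minimal for $f$, and suppose $r\ge1$. There are $e\in\{-r,r\}$ and points $x,x'$, differing only at coordinate $e$, with $f(x)\ne f(x')$. Use a word of kinds $\mathsf L^r\mathsf M\mathsf R^r$, so that $m=4r+2$. Label it so that $\sigma^{-e}y$ and $\sigma^{-e}y'$ agree on $[-r,r]$ with $x$ and $x'$ respectively.

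Then $f(-e,1)=(-e,a)$ with $a\ne1$, so $f$ takes a cell of slot $e$ to a cell of slot $-e$. Choose the distinguished slot to be upper if $e=-r$ and lower if $e=r$. Then slot $e$ is in the first letter and slot $-e$ is in the last, so $f$ crosses.

Every other nontrivial element has nonzero $t$-exponent or is a function of $x_0$ alone. It therefore survives in the quotient $\mathbb Z$, or under one of the finitely many homomorphisms $ft^k\mapsto f(\cdots sss\cdots)\in A$, for $s\in\Sigma$. Lemmas 1 and 3 give $G\in\mathcal G$. ∎

For abelian $A$, the functions $x\mapsto x_0a$ on $X$, for $a\in A$, generate $A\wr\mathbb Z$ together with $t$. So $A\wr\mathbb Z\in\mathcal G$.

### 4.2. Locally finite groups

This case is analogous to a theorem of Kim and Roush [7] on automorphism groups of full shifts.

Let $G$ be residually finite and the union of finite subgroups $1=G_0\le G_1\le\cdots$. We construct words $w_0=0$ and $w_{k+1}=\langle w_k^{m_k}\rangle$ over the alphabet $\{0,\langle,\rangle\}$. We also construct actions $\rho_k$ of $G$ on the $n_k$ zeros of $w_k$, such that:

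* $G_k$ acts freely under $\rho_k$;
* on $G_k$, the action $\rho_{k+1}$ agrees with $\rho_k$ on each of the $m_k$ copies of $w_k$;
* under $\rho_{k+1}$, each $g\in G_{k+1}\setminus G_k$ sends the first zero into the last half of the zeros.

Given $\rho_k$, take a finite quotient $\bar G$ in which $G_{k+1}$ embeds. Let $Y$ consist of $2n_k$ copies of its regular action, and put $m_k=2|\bar G|$. Both $Y$ and the zeros of $w_{k+1}$ are free $G_k$-sets, and they have the same size.

Pick $p\in Y$. The set $G_{k+1}p\setminus G_kp$ is a union of $G_k$-orbits and has at most $|Y|/2$ points. So some $G_k$-equivariant bijection sends $p$ to the first zero and this set into the last half. Use it to define $\rho_{k+1}$.

In any bi-infinite sequence, occurrences of the words $w_k$ are nested or disjoint, by matching brackets. Let $G$ act by $\rho_k$ on the zeros of each maximal occurrence of a $w_k$. On an infinite increasing union of occurrences, use the limit of the $\rho_k$. Fix the positions of brackets.

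An element of $G_k$ only needs to detect $w_0,\dots,w_k$, so it acts by a local rule. We obtain a homomorphism $G\to[\![\{0,\langle,\rangle\}^{\mathbb Z}]\!]$. Induction gives $|w_k|\le3n_k-2$. On $w_{k+1}^{\mathbb Z}$, each $g\in G_{k+1}\setminus G_k$ moves a position by at least $n_{k+1}/2$. So the homomorphism is injective and has linear look-ahead with $L=6$. ∎

### 4.3. Metabelian groups

Theorem B(3) follows from the next proposition, Section 4.1 and Lemma 1.

**Proposition 5.** Let $G$ be a finitely generated metabelian group with a faithful action of linear growth. Then a finite-index subgroup of $G$ embeds in a finite direct product of groups $A\wr\mathbb Z$, with $A$ finite abelian.

Step 1 below is closely related to the growth bounds of [2]. We give a direct proof.

*Proof.* The group $M=[G,G]$ is a finitely generated module over the Noetherian ring $R=\mathbb Z[G/M]$. Take an irredundant primary decomposition $0=\bigcap M_i$, with primes $P_i$. A power of $P_i$ kills $M/M_i$, elements outside $P_i$ act injectively on $M/M_i$, and $R/P_i$ embeds in $M$. Let $\Lambda_i$ be the image of $G$ in $(R/P_i)^\times$.

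**Step 1. The group $\Lambda_i$ has rank at most one, and it is finite if $R/P_i$ has characteristic zero.**

Suppose not. Identify the infinite domain $B=R/P_i$ with a submodule of $M$. Conjugation by $h\in G$ is multiplication by its image $\bar h\in\Lambda_i$.

For any $u,v\in G$, linear growth gives an $r$ such that, for every point $y$, two of the points $u^av^by$ with $0\le a,b\le r$ coincide. Thus $y$ is fixed by some $v^{-b'}u^{a-a'}v^b$ with $(a,b)\ne(a',b')$.

* If the rank is at least two, choose $\bar u,\bar v$ independent. Let $E$ be the set of all these elements, and put $\nu=1_B$.
* Otherwise the characteristic is zero. Choose $\bar u$ of infinite order and $v=1_B$. Let $E$ consist of the elements with $a\ne a'$, and put $\nu=r!\,1_B$.

In both cases $\nu\ne0$, each $\bar h$ with $h\in E$ has infinite order, and every point moved by $\nu$ is fixed by some $h\in E$. We will use the following immediate fact.

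$(\dagger)$ If $m\in B$ and $h\in G$ fixes both $y$ and $m\cdot y$, then $(\bar h-1)m$ fixes $y$.

Fix distinct $b_0,\dots,b_{|E|}\in B$, and put
$$\Delta=\{(\bar h-1)(b_j-b_k):h\in E,\ j\ne k\},\qquad I=\Bigl(\prod_{\delta\in\Delta}\delta\Bigr)B.$$

Let $y$ be moved by $\nu$. All points of $B\cdot y$ have the same stabilizer $B_y$ in $B$, so all are moved by $\nu$. For every $c\in B$, two of the points $(cb_j)\cdot y$ are therefore fixed by the same $h\in E$. By $(\dagger)$, the subgroups $\{c:c\delta\in B_y\}$, for $\delta\in\Delta$, cover $B$.

If $k$ subgroups cover a group, one of them has index at most $k$ [9]. Hence $|I\cdot y|\le|\Delta|$.

Put $\ell=|\Delta|!$, and choose $h\in E$ fixing $y$. Then $h$ permutes $I\cdot y$, so $h^\ell$ fixes it pointwise. By $(\dagger)$, the ideal $(\bar h^\ell-1)I$ fixes $y$. Consequently the nonzero ideal
$$I'=\nu\prod_{h\in E}(\bar h^\ell-1)\,I$$
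fixes every point moved by $\nu$. Being normal in $G$, it fixes every point moved by a conjugate of $\nu$. All other points are fixed by the normal closure $\nu B\supseteq I'$. This contradicts faithfulness.

**Step 2. Characteristic zero.**

Let $M_*$ be the intersection of those $M_i$ for which $R/P_i$ has characteristic zero, with $M_*=M$ if there are none. It embeds in the product of the remaining modules $M/M_i$, so it has finite exponent $e$. By Step 1, a finite-index subgroup of $G$ acts nilpotently on $M/M_*$. Thus $G/M_*$ is virtually nilpotent.

If $G/M_*$ is not virtually abelian, it contains an integer Heisenberg group. Lift the standard generators to $u,v\in G$, and put $z=[u,v]$. The elements $z^{ar+b}$ and $[u^a,v^r][u^b,v]$ lie in the abelian group $M$ and agree modulo $M_*$. Their $e$th powers are therefore equal.

So all $z^{ej}$ with $0\le j<r^2$ have word length $O(r)$. Since $z^e$ has infinite order, it has an orbit with at least $r^2$ points. This contradicts linear growth. Hence $G/M_*$ is virtually abelian.

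**Step 3. Characteristic $p$.**

Suppose that $R/P_i$ has characteristic $p$. Put $\bar G=G/M_i$ and $\bar M=M/M_i$. The exponent $e$ of $\bar M$ is a power of $p$. If $\Lambda_i$ is finite, then $R/P_i$ and $\bar M$ are finite, so $\bar G$ is virtually abelian.

Otherwise $G/M$ has a free abelian subgroup $\langle t\rangle\times U$ of finite index, where $U$ maps trivially to $\Lambda_i$ and $t$ has infinite order there. Elements of $U$ act unipotently on $\bar M$, hence with finite order. Passing to a finite-index subgroup of $U$, we may assume that they act trivially.

In the preimage of $U$ in $\bar G$, commutators are central and have order dividing $e$. So $x\mapsto x^{2e}$ is a homomorphism on this preimage. Its image $Z$ is normal in $\bar G$ and meets $\bar M$ trivially. Hence $Z$ is central and free abelian of finite rank. After lifting $t$, we obtain a finite-index subgroup $Z\times(\bar M\rtimes\langle t\rangle)$ of $\bar G$.

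The module $\bar M$ is finitely generated over $S=\mathbb Z[t^{\pm1}]$. The image of $t$ in $R/P_i$ has infinite order, so it is transcendental over $\mathbb F_p$. Thus elements of $S\setminus pS$ act injectively, and $\bar M$ embeds in its localization at $pS$.

The ring $S_{(p)}$ is a discrete valuation ring. So this localization is a finite sum of cyclic modules, each of which embeds in $S_{(p)}/eS_{(p)}$. Clearing denominators embeds $\bar M$ in some $(S/eS)^k$. Hence $\bar M\rtimes\langle t\rangle\le(\mathbb Z/e)^k\wr\mathbb Z$.

Finally, $G$ embeds in the product of $G/M_*$ and the groups $G/M_i$ of Step 3. ∎

Thus, for finitely generated virtually metabelian groups, the following are equivalent: lying in $\mathcal G$, embedding in $[\![X]\!]$, having a faithful action of linear growth, and satisfying the conclusion of Proposition 5.

## 5. Proof of Theorem C

### 5.1. Failure of closure under free products

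We use a variant of B. H. Neumann's groups [8]:
$$N=\langle a,t\rangle\le\prod_{m\ge5\text{ odd}}\operatorname{Sym}(\mathbb Z/m),\qquad a=(0\ 1),\quad t:j\mapsto j+1.$$

This group has a faithful cell action. Use a one-letter alphabet, with an upper cell, a lower cell and three extra cells. Insert the extra cells of the first letter into the belt, and fix all other extra cells. A word of length $\ell$ then has a belt of length $2\ell+3$. Let $t$ rotate the belt, and let $a$ swap two consecutive extra cells on it. Hence $N$ embeds in $[\![X]\!]$.

If $1\ne h\in H$, then $\langle N,hah^{-1}\rangle\le N*H$ is isomorphic to $N*\mathbb Z/2$. So the following proposition shows that $N*H$ does not embed. It follows that $N\notin\mathcal G$, and hence $[\![X]\!]\notin\mathcal G$.

**Proposition 6.** The group $N*\langle s\mid s^2\rangle$ has no faithful action of linear growth.

*Proof.* Suppose that it acts faithfully on $Y$, with growth constant $K$ for the generators $a,t,s$. Throughout, $n$ is a sufficiently large prime. All constants are positive integers independent of $n$.

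**Step 1. The group $N$ contains the alternating group $A_n$ supported on coordinate $n$, and each of its 3-cycles has length at most $Cn$.**

Put $a_j=t^jat^{-j}=(j\ \ j+1)$. The commutator $[a_j,a_k]$ is nontrivial in coordinate $m$ exactly when $j-k\equiv\pm1\pmod m$.

So $u=[a_0,a_{n+1}]$ is nontrivial only if $m\mid n$ or $m\mid n+2$. Similarly $v=[a_{-1},a_{n-2}]$ is nontrivial only if $m\mid n$ or $m\mid n-2$. Both are nontrivial only for $m=n$, where they are 3-cycles on $\{0,1,2\}$ and $\{-2,-1,0\}$. Hence $[u,v]$ is a 3-cycle supported on coordinate $n$, of length $O(n)$.

The transposition $(0\ j)$ is the conjugate of $a_{j-1}$ by $a_0\cdots a_{j-2}=(at)^{j-1}t^{1-j}$. So every transposition of $\mathbb Z/n$ is the $n$th coordinate of an element of length $O(n)$. Any two 3-cycles are conjugate by a product of at most three transpositions. The claim follows.

**Step 2. Every nontrivial $A_n$-orbit in $Y$ is isomorphic to the natural action on $\mathbb Z/n$.**

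Every element of $A_n$ is a product of at most $n$ 3-cycles. So each orbit has at most $KCn^2<\binom n3$ points.

For large $n$, a subgroup of $A_n$ of index less than $\binom n3$ lies between the pointwise and setwise stabilizers of a set $\Delta$ with $|\Delta|\le2$ [10, Theorem 5.2A]. Apply this to a point stabilizer.

If $|\Delta|=2$, then every two-element set is the image of $\Delta$ under a product of at most two 3-cycles. This gives $\binom n2\le2KCn$, which is false for large $n$. The claim follows.

**Step 3. The element $g_n=(0\ 1\ 2)\in A_n$ moves points of $Y$ by a distance bounded independently of $n$.**

Let $Y_n$ be the set of points not fixed by $A_n$. It is $N$-invariant, since $A_n$ is normal in $N$. For $y\in Y_n$, let $\pi(y)\in\mathbb Z/n$ be the point with the same $A_n$-stabilizer. The map $\pi$ is $N$-equivariant and is bijective on each $A_n$-orbit.

Each such orbit has $n$ points and diameter at most $Cn$. Put $L=2KC$. If the $N$-orbit of $y\in Y_n$ contained at least $L$ of them, then at least $L$ would meet the ball of radius $L$ about $y$. This would give $Ln\le K(L+Cn)$, and hence $n\le2K$. So each $N$-orbit in $Y_n$ contains fewer than $L$ orbits of $A_n$.

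Let $N_0$ be the intersection of all subgroups of $N$ of index less than $L$. It is normal, has finite index, and preserves each $A_n$-orbit in $Y_n$.

Choose $k\ge5$ with $k!>[N:N_0]$. All coordinates $m\ge k$ give the same surjection
$$\langle a_0,\dots,a_{k-2}\rangle\to\operatorname{Sym}\{0,\dots,k-1\}.$$
The image of the intersection with $N_0$ is a nontrivial normal subgroup, so it contains $A_k$. Thus some fixed $c\in N_0$ equals $(0\ 1\ 2)$ in every coordinate $m\ge k$.

For $y\in Y_n$, the points $cy$ and $g_ny$ lie in the same $A_n$-orbit and have the same image under $\pi$. They are therefore equal. So $g_n$ moves every point by at most the word length $|c|$.

**Step 4. A ball of quadratic size.**

The element $sg_n$ has infinite order. By faithfulness, there is a point $y_0$ such that the points $y_j=(sg_n)^jy_0$, for $0\le j\le2n$, are distinct.

The element $g_n$ cannot fix both $y_j$ and $y_{j+1}$, since then $y_{j+2}=y_j$. So at least $n$ of these points are moved by $g_n$. They lie in $\pi^{-1}\{0,1,2\}$, so at least $n/3$ of them have the same image under $\pi$.

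For those $y_j$, the points $t^iy_j$ with $0\le i<n$ are all distinct, because $\pi$ determines $i$. They lie within distance $2n(|c|+1)+n$ of $y_0$. Hence
$$n^2/3\le Kn(2|c|+3),$$
which is false for large $n$. ∎

### 5.2. One extra dimension suffices

We prove Theorem C(2), a full-group counterpart of the quadratic growth bound in [3].

Give each vertex group $G_i\le[\![X]\!]$ a faithful cell action, using Lemma 3. Enlarge its alphabet so that each cell may carry one mark, $\uparrow$ or $\downarrow$, which the action ignores. Define $J(i)$ and code the letters as in Theorem 2. Assign the cells of each letter to distinct bits of its codeword.

Given $x\in\{0,1,2\}^{\mathbb Z^2}$, the group $G_i$ acts on the cells of each maximal horizontal run of its codewords, whether finite or infinite. Place each cell at the site of its bit, with one exception. Suppose that a cell of type $i$ is marked, that the neighbouring site $p$ in the marked direction carries $2$, and that the site beyond $p$ is not the bit of a cell with type in $J(i)$. Then place the cell at $p$.

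Distinct cells of equal or adjacent types now occupy distinct sites. Let $G_i$ fix all sites not occupied by its cells. For each $x$ we obtain an action of the graph product on $\mathbb Z^2$, given by translation-equivariant local rules. The displacement of the origin defines a homomorphism to $[\![\{0,1,2\}^{\mathbb Z^2}]\!]$.

For $g\ne1$, choose the factors $g_{s_1},\dots,g_{s_\ell}$ as in Theorem 2. In row $2l$, write a coded word on which $g_{s_l}$ takes a cell $c_l$ to a different cell $c_l'$. Mark $c_l$ with $\downarrow$ and $c_l'$ with $\uparrow$. Align the rows so that $c_l'$ and $c_{l+1}$ are in the same column, and fill all remaining sites with $2$.

Then $c_l'$ and $c_{l+1}$ occupy the same site. As in Theorem 2, the intervening factors fix that site. So $g$ takes a site in row $1$ to a site in row $2\ell+1$, and the homomorphism is injective. ∎

## 6. Questions

Two questions are not settled here. Does an embedding of $G*\mathbb Z$ in $[\![X]\!]$ force $G\in\mathcal G$? Does $V*\mathbb Z$ embed in $2V$?

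## References

1. V. Salo, *Graph and wreath products in topological full groups of full shifts*, arXiv:2103.06663. Numbering follows the arXiv version; the December 2021 revision is at villesalo.com.
2. A. Le Boudec and N. Matte Bon, *Growth of actions of solvable groups*, arXiv:2205.11924.
3. A. Le Boudec, N. Matte Bon and V. Salo, *On the growth of actions of free products*, arXiv:2401.06886.
4. J. Belk, C. Bleak and F. Matucci, *Embedding right-angled Artin groups into Brin–Thompson groups*, arXiv:1602.08635.
5. M. Kato, *Embeddings of right-angled Artin groups into higher dimensional Thompson groups*, arXiv:1611.06032.
6. C. Bleak and O. Salazar-Díaz, *Free products in R. Thompson's group V*, arXiv:0911.0979.
7. K. H. Kim and F. W. Roush, *On the automorphism groups of subshifts*, Pure Math. Appl. Ser. B 1 (1990).
8. B. H. Neumann, *Some remarks on infinite groups*, J. London Math. Soc. 12 (1937).
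9. B. H. Neumann, *Groups covered by finitely many cosets*, Publ. Math. Debrecen 3 (1954).
10. J. D. Dixon and B. Mortimer, *Permutation Groups*, Graduate Texts in Mathematics 163, Springer, 1996.
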